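\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\QSym}{\mathit{QSym}}
\newcommand{\QSyml}{\QSym^{(l)}}
\newcommand{\NSyml}{\mathbf{Sym}^{(l)}}
\newcommand{\hopf}{\mathcal{H}}
\newcommand{\kodd}{\mathcal{O}^{\vect{k}}}
\newcommand{\keven}{\mathcal{E}^{\vect{k}}}
\newcommand{\Iodd}{\mathcal{IO}^{\vect{k}}}
\newcommand{\Ieven}{\mathcal{IE}^{\vect{k}}}
\newcommand{\Nev}{N_{\mathrm{even}}}
\newcommand{\Nodd}{N_{\mathrm{odd}}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

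\title[Universal properties by evaluation]{Universal properties of multigraded
quasisymmetric functions and their odd and even subalgebras by evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hsiao and Karaali [J.\ Algebraic Combin.\ 34 (2011), 451--506] proved that the
level $l$ quasisymmetric functions form the terminal multigraded combinatorial
Hopf algebra, and that the $\vect{k}$-odd and $\vect{k}$-even subalgebras are
terminal for $\vect{k}$-odd and $\vect{k}$-even characters. We derive all three
statements, over any field, from one identity: the value of the universal
morphism at a list of points is a convolution product with one factor for each
point. For a $\vect{k}$-odd character, two adjacent factors at opposite points
cancel. We also give a short uniform derivation of the known bases of these
subalgebras.
\end{abstract}

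\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{S:intro}

A character on a graded connected Hopf algebra determines a quasisymmetric
generating function for each of its elements. This is the content of the theorem
of Aguiar, Bergeron, and Sottile \cite{ABS06} that $\QSym$ is the terminal
combinatorial Hopf algebra. When the character is odd, the generating functions
lie in the peak algebra of Stembridge \cite{Ste97}. Hsiao and Karaali \cite{HK11}
extended these results to $\NN^l$-graded Hopf algebras, where the terminal object
is Poirier's algebra $\QSyml$ \cite{Poi98,NT10}. Guided by Ehrenborg's
$k$-Eulerian posets \cite{Ehr01}, they also considered characters that are odd or
even only in degrees at most $\vect{k}$, and found the corresponding terminal
objects $\kodd$ and $\keven$ inside $\QSyml$.

Our purpose is to give a simpler proof of this universal property in its full
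form, that is, of Theorems~3.1, 4.13 and~4.22 of \cite{HK11}. The original proof
is modeled on \cite{ABS06} and has four stages. A coalgebra map
$\Psi:\hopf\to\QSyml$ is obtained by transposing a map out of the free algebra of
noncommutative symmetric functions. Its multiplicativity is deduced by using
uniqueness a second time, on $\hopf\otimes\hopf$. A general theory of the
subcoalgebras on which two characters agree shows that $\kodd$ is a Hopf
subalgebra. Finally, a functoriality lemma for these subcoalgebras places the
image of $\Psi$ in $\kodd$.

We replace the four stages by the identity
\[
\Psi(h)(\vect{a}_1,\ldots,\vect{a}_m)
=\bigl(\phi[\vect{a}_1]\cdots\phi[\vect{a}_m]\bigr)(h),
\]
in which $\phi[\vect{a}]$ is the given character $\phi$ multiplied by
$\vect{a}^{\vect{n}}$ in degree $\vect{n}$. The map $\Psi$ preserves coproducts
because the product on the right can be cut in two, and it preserves products
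because every factor does (Theorem~\ref{T:universal}). If $\phi$ is
$\vect{k}$-odd, then $\phi[-\vect{t}]\,\phi[\vect{t}]$ is the counit in degrees
at most $\vect{k}$, so an adjacent pair of arguments $-\vect{t},\vect{t}$ can be
deleted from $\Psi(h)$. The functions that allow this deletion visibly form an
algebra, and this algebra is $\kodd$ (Theorem~\ref{T:oddeven}). The first of the
four stages was already short. The saving is that the others now come from the
same identity, and that no dual algebra or orthogonal ideal is needed.

A second aim is to identify these terminal objects with equally little work. In
\cite[\S5]{HK11} a power sum basis of $\kodd$ is found from an antipode formula
and an induction, and the $\eta$-basis is then reached through a change of basis
involving Euler numbers. We obtain both at once in Theorem~\ref{T:bases}, by
writing the universal character as $g(\xi)$ for any suitable power series with
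$g(z)g(-z)=1$. Oddness then becomes a linear condition on $\xi$.

The ingredients have a long history. For the universal character, the product
above is the noncommutative Cauchy kernel \cite{GKLLRT95,MR95}, which is a
standard way to introduce $\QSym$ and its dual; see \cite[\S4.1]{MNT11}. For
posets it is the familiar multichain form of Ehrenborg's homomorphism
\cite{Ehr96}; see \cite[Example~3.2]{HK11}. That the coefficients of $\Psi$ are
convolution products is noted in \cite[\S2]{Gri16}. Deleting a pair of opposite
variables is the $Q$-cancellation property of Schur $Q$-functions \cite{Pra91},
and Lewis and Marberg \cite[\S4.5]{LM19} prove a cancellation law for multipeak
quasisymmetric functions. Coefficient by coefficient, the deletion rule used here
is the system of generalized Dehn--Sommerville relations \cite{BB85,ABS06,HK11}.
What we contribute is the use of these formulas as the proof of the universal
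property.

The bases in Section~\ref{S:bases} come from the action of power series on
quasi-shuffle algebras, due to Hoffman \cite{Hof00} and Hoffman and Ihara
\cite{HI17}. At level one they are among the deconcatenation bases of Liu and
Tang \cite{LT26}. The connection between odd power sums and peaks goes back to
\cite{KLT97}, and both series $g$ that we use occur in \cite{HK11}. Among other
treatments of universality at level one, those in \cite[Theorem~7.1.3]{GR} and
\cite{AvW26} rest on noncommutative symmetric functions, while \cite{HKS26}
proves an $\infty$-categorical form of the statement for coalgebras.

Section~\ref{S:background} contains definitions and elementary facts.
Sections~\ref{S:universal} and~\ref{S:oddeven} prove the universal properties.
Section~\ref{S:bases}, which is not needed for those proofs, gives the bases.

\section{Background on multigraded Hopf algebras}\label{S:background}

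Fix a field $\KK$ and an integer $l\ge1$, and let $\NN=\{0,1,2,\ldots\}$. All
gradings are by $\NN^l$, which is ordered componentwise. For
$\vect{n}=(n_0,\ldots,n_{l-1})$ we put $|\vect{n}|=n_0+\cdots+n_{l-1}$. The
letter $R$ denotes a commutative $\KK$-algebra. A \emph{point} is an element
$\vect{a}=(a_0,\ldots,a_{l-1})$ of $R^l$, and
$\vect{a}^{\vect{n}}=a_0^{n_0}\cdots a_{l-1}^{n_{l-1}}$.

\subsection{Convolution}\label{SS:convolution}

Let $\hopf=\bigoplus_{\vect{n}}\hopf_{\vect{n}}$ be a multigraded coalgebra. We
always assume that it is \emph{connected}: $\hopf_{\vect{0}}=\KK\cdot1$ with $1$
group-like, and the counit $\epsilon$ is the projection onto $\hopf_{\vect{0}}$.
The other components may have infinite dimension. A connected multigraded
bialgebra has an antipode, given by the usual recursion, which is preserved by
multigraded sub-bialgebras and by morphisms. So we never need to check anything
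about antipodes.

The space $\Hom(\hopf,R)$ is an $R$-algebra with unit $\epsilon$ under the
\emph{convolution} $(\alpha\beta)(h)=\sum\alpha(h_{(1)})\beta(h_{(2)})$, where
$\Delta h=\sum h_{(1)}\otimes h_{(2)}$. Two facts follow at once from this
definition.
\begin{enumerate}
\item[(C1)] Precomposition with a coalgebra map preserves convolution products.
\item[(C2)] If $\hopf$ is a bialgebra, then a convolution product of algebra maps
$\hopf\to R$ is an algebra map.
\end{enumerate}

For a linear functional $\phi:\hopf\to\KK$, let $\phi_{\vect{n}}$ agree with
$\phi$ on $\hopf_{\vect{n}}$ and vanish on the other components. We call $\phi$
\emph{normalized} if $\phi(1)=1$, that is, if $\phi_{\vect{0}}=\epsilon$. This is
the standing convention of \cite[\S4.3]{HK11}. A normalized functional has the
convolution inverse $\sum_{r\ge0}(\epsilon-\phi)^r$. A \emph{character} is an
algebra map to $\KK$. A \emph{multigraded combinatorial Hopf algebra} is a
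connected multigraded Hopf algebra with a character, and a morphism of these is a
morphism of multigraded Hopf algebras that commutes with the characters.

\subsection{The Hopf algebra $\QSyml$}\label{SS:QSym}

A \emph{vector composition} is a sequence
$\vect{I}=(\vect{i}_1,\ldots,\vect{i}_p)$, possibly empty, of nonzero elements of
$\NN^l$, called its \emph{columns}. We write $\ell(\vect{I})=p$ and
$\Sigma\vect{I}=\vect{i}_1+\cdots+\vect{i}_p$, and $\vect{I}\vDash\vect{n}$ means
$\Sigma\vect{I}=\vect{n}$. Let $\vect{x}_1,\vect{x}_2,\ldots$ be $l$-tuples of
commuting variables. The power series
\[
M_{\vect{I}}=\sum_{j_1<\cdots<j_p}
\vect{x}_{j_1}^{\vect{i}_1}\cdots\vect{x}_{j_p}^{\vect{i}_p}
\]
form a basis of the Hopf algebra $\QSyml$ \cite{Poi98,NT10}. The product is that
of power series, $M_{\vect{I}}$ has degree $\Sigma\vect{I}$, and
$\Delta M_{\vect{I}}=\sum M_{\vect{J}}\otimes M_{\vect{K}}$, summed over the ways
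to write $\vect{I}$ as a concatenation $\vect{J}\vect{K}$.

\subsection{Evaluation}\label{SS:evaluation}

For a finite list of points $X=(\vect{a}_1,\ldots,\vect{a}_m)$, let
$f(X)=\ev_X(f)$ be the result of setting $\vect{x}_j=\vect{a}_j$ for $j\le m$ and
$\vect{x}_j=\vect{0}$ for $j>m$. Thus $\ev_X:\QSyml\to R$ is an algebra map. The
empty list gives $\epsilon$, and the single point $(1,\ldots,1)$ gives the
\emph{universal character} $\zeta$. Let $XY$ denote the concatenation of two
lists. Cutting $j_1<\cdots<j_p$ where it passes from $X$ to $Y$ shows that
\begin{equation}\label{E:concat}
f(XY)=\sum f_{(1)}(X)\,f_{(2)}(Y),
\qquad\text{that is,}\qquad \ev_{XY}=\ev_X\ev_Y.
\end{equation}

A list is \emph{generic} if all coordinates of its points are new independent
indeterminates. For a generic list $X$ of length $m$, the polynomials
$M_{\vect{I}}(X)$ with $\ell(\vect{I})\le m$ are sums over disjoint nonempty sets
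of monomials. Hence they are linearly independent over the coefficient ring. In
particular an element of $\QSyml$ is determined by its values at lists, and an
element of $\QSyml\otimes\QSyml$ by its values at pairs of lists.

\section{The universal property of $\QSyml$}\label{S:universal}

Given a functional $\phi$ on $\hopf$, a vector composition
$\vect{I}=(\vect{i}_1,\ldots,\vect{i}_p)$, and a list
$X=(\vect{a}_1,\ldots,\vect{a}_m)$, we put
\[
\phi^{\vect{I}}=\phi_{\vect{i}_1}\cdots\phi_{\vect{i}_p},\qquad
\phi[\vect{a}]=\sum_{\vect{n}}\vect{a}^{\vect{n}}\phi_{\vect{n}},\qquad
\phi[X]=\phi[\vect{a}_1]\cdots\phi[\vect{a}_m].
\]
Explicitly, $\phi^{\vect{I}}$ applies the iterated coproduct, projects onto
$\hopf_{\vect{i}_1}\otimes\cdots\otimes\hopf_{\vect{i}_p}$, and applies $\phi$ to
each factor. It vanishes in all degrees other than $\Sigma\vect{I}$.

\begin{theorem}\label{T:universal}
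Let $\phi$ be a normalized functional on a connected multigraded coalgebra
$\hopf$. There is exactly one morphism of multigraded coalgebras
$\Psi:\hopf\to\QSyml$ with $\zeta\circ\Psi=\phi$, namely
\begin{equation}\label{E:Psi}
\Psi(h)=\sum_{\vect{I}\vDash\vect{n}}\phi^{\vect{I}}(h)\,M_{\vect{I}}
\qquad(h\in\hopf_{\vect{n}}).
\end{equation}
If $\hopf$ is a Hopf algebra and $\phi$ is a character, then $\Psi$ is a morphism
of Hopf algebras. Thus $(\QSyml,\zeta)$ is the terminal multigraded combinatorial
Hopf algebra.
\end{theorem}

\begin{proof}
Define the degree-preserving linear map $\Psi$ by \eqref{E:Psi}. Multiply out
$\phi[\vect{a}_1]\cdots\phi[\vect{a}_m]$ and drop the factors
$\phi_{\vect{0}}=\epsilon$. The terms that leave the word $\phi^{\vect{I}}$ have
total coefficient $M_{\vect{I}}(X)$, so
\begin{equation}\label{E:key}
\ev_X\circ\Psi=\phi[X]\qquad\text{for every list }X.
\end{equation}

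The empty list and the point $(1,\ldots,1)$ give $\epsilon\circ\Psi=\epsilon$ and
$\zeta\circ\Psi=\phi$. At a pair $(X,Y)$, the tensors $\Delta\Psi(h)$ and
$(\Psi\otimes\Psi)\Delta h$ take the values $\phi[XY](h)$ and
$(\phi[X]\phi[Y])(h)$, which are equal. So $\Psi$ is a coalgebra map. If $\phi$
is a character, then each $\phi[\vect{a}_j]$ is an algebra map. By (C2) so is
$\ev_X\circ\Psi$ for every $X$, and hence so is $\Psi$.

Now let $\Psi'$ be any morphism of multigraded coalgebras with
$\zeta\circ\Psi'=\phi$. By homogeneity, $\Psi'$ satisfies \eqref{E:key} when $X$
is a single point. By \eqref{E:concat} and (C1), it then does so for every $X$.
Therefore $\Psi'=\Psi$.
\end{proof}

Taking $\phi=\zeta$, for which $\Psi$ must be the identity, we get
\begin{equation}\label{E:identity}
\ev_X=\zeta[X]\qquad\text{and}\qquad
f=\sum_{\vect{I}}\zeta^{\vect{I}}(f)\,M_{\vect{I}}\quad(f\in\QSyml).
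\end{equation}

\section{The universal properties of the $\vect{k}$-odd and $\vect{k}$-even
subalgebras}\label{S:oddeven}

\subsection{$\vect{k}$-odd and $\vect{k}$-even functionals}

Fix $\vect{k}\in(\NN\cup\{\infty\})^l$, and write
$\bar\phi=\sum_{\vect{n}}(-1)^{|\vect{n}|}\phi_{\vect{n}}$. As in \cite{HK11}, a
normalized functional $\phi$ is \emph{$\vect{k}$-odd} if
$\bar\phi_{\vect{n}}=(\phi^{-1})_{\vect{n}}$ for all $\vect{n}\le\vect{k}$, and
\emph{$\vect{k}$-even} if $\bar\phi_{\vect{n}}=\phi_{\vect{n}}$ for all
$\vect{n}\le\vect{k}$. The largest multigraded subcoalgebra of $\QSyml$ on which
$\zeta$ is $\vect{k}$-odd is denoted by $\kodd$, and the largest on which it is
$\vect{k}$-even by $\keven$.

The bound $\vect{k}$ can be built into a point. Let
\[
T=\KK[t_0,\ldots,t_{l-1}]\big/\bigl(t_i^{k_i+1}: k_i<\infty\bigr),
\qquad \vect{t}=(t_0,\ldots,t_{l-1})\in T^l.
\]
The monomials $\vect{t}^{\vect{n}}$ with $\vect{n}\le\vect{k}$ form a basis of
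$T$, and the others vanish. So two functionals $\phi,\psi$ agree in all degrees
$\vect{n}\le\vect{k}$ exactly when $\phi[\vect{t}]=\psi[\vect{t}]$. We have
$\bar\phi[\vect{t}]=\phi[-\vect{t}]$, and
$(\phi\psi)[\vect{t}]=\phi[\vect{t}]\psi[\vect{t}]$ because $\Delta$ preserves
degrees. Consequently
\begin{equation}\label{E:test}
\phi\text{ is $\vect{k}$-odd}\iff\phi[-\vect{t}]\,\phi[\vect{t}]=\epsilon,
\qquad
\phi\text{ is $\vect{k}$-even}\iff\phi[-\vect{t}]=\phi[\vect{t}].
\end{equation}

\subsection{Cancellation and universality}

\begin{theorem}\label{T:oddeven}
With $X$ and $Y$ ranging over generic lists, possibly empty, over $T$, we have
\begin{align*}
\kodd&=\{f\in\QSyml: f(X,-\vect{t},\vect{t},Y)=f(X,Y)\text{ for all }X,Y\},\\
\keven&=\{f\in\QSyml: f(X,-\vect{t},Y)=f(X,\vect{t},Y)\text{ for all }X,Y\}.
\end{align*}
Both are multigraded Hopf subalgebras of $\QSyml$. The map $\Psi$ of
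Theorem~\ref{T:universal} has its image in $\kodd$ if $\phi$ is $\vect{k}$-odd,
and in $\keven$ if $\phi$ is $\vect{k}$-even. Thus $(\kodd,\zeta)$ and
$(\keven,\zeta)$ are terminal among multigraded combinatorial Hopf algebras with
$\vect{k}$-odd and with $\vect{k}$-even characters, respectively.
\end{theorem}

\begin{proof}
We treat the odd case. Let $U=(-\vect{t},\vect{t})$, let $V$ be the empty list,
and let $\mathcal{A}$ be the set of $f$ such that $f(XUY)=f(XVY)$ for all generic
$X,Y$. If $\phi$ is $\vect{k}$-odd, then $\phi[U]=\phi[V]$ by \eqref{E:test}.
Hence $\phi[XUY]=\phi[XVY]$, and \eqref{E:key} gives
\begin{equation}\label{E:image}
\Psi(\hopf)\subseteq\mathcal{A}.
\end{equation}

Each equation defining $\mathcal{A}$ equates two degree-preserving algebra maps
$\QSyml\to T[X,Y]$, so $\mathcal{A}$ is a multigraded subalgebra. For
$f\in\mathcal{A}$ write $\Delta f=\sum f_{\vect{J}}\otimes M_{\vect{J}}$, and let
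$Z$ be a long generic list. By \eqref{E:concat}, the coefficient of
$M_{\vect{J}}(Z)$ in the equation $f(XUYZ)=f(XVYZ)$ is
$f_{\vect{J}}(XUY)=f_{\vect{J}}(XVY)$. Thus
$\Delta f\in\mathcal{A}\otimes\QSyml$. Placing $Z$ on the left gives
$\Delta f\in\QSyml\otimes\mathcal{A}$, and so
$\Delta f\in\mathcal{A}\otimes\mathcal{A}$. Therefore $\mathcal{A}$ is a Hopf
subalgebra.

Taking $X$ and $Y$ empty and using \eqref{E:identity}, we see that
$\zeta[U]=\zeta[V]$ on $\mathcal{A}$. So $\zeta$ is $\vect{k}$-odd on
$\mathcal{A}$. If it is $\vect{k}$-odd on a nonzero multigraded subcoalgebra
$\mathcal{C}$, then the inclusion of $\mathcal{C}$ is the map $\Psi$ attached to
$\zeta|_{\mathcal{C}}$, and $\mathcal{C}\subseteq\mathcal{A}$ by \eqref{E:image}.
Hence $\mathcal{A}=\kodd$. Terminality now follows from \eqref{E:image} and
Theorem~\ref{T:universal}.

The even case is word for word the same, with $U=(-\vect{t})$ and
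$V=(\vect{t})$.
\end{proof}

\begin{example}
Let $l=1$. Inserting the pair $-t,t$ into a list changes $M_{(2)}$ by $2t^2$ and
$M_{(1,1)}$ by $-t^2$. For $k\le1$ these changes vanish in $T$. For $k\ge2$ the
degree two part of $\mathcal{O}^k$ is spanned by $M_{(2)}+2M_{(1,1)}$.
\end{example}

\begin{remark}
Let $f=\sum c_{\vect{I}}M_{\vect{I}}\in\kodd$, and let
$(\vect{i}_1,\ldots,\vect{i}_p)$ be a vector composition with
$\vect{i}_r\le\vect{k}$. Take $X=(\vect{x}_1,\ldots,\vect{x}_{r-1})$ and
$Y=(\vect{x}_{r+1},\ldots,\vect{x}_p)$. The coefficient of
$\vect{t}^{\vect{i}_r}\prod_{s\ne r}\vect{x}_s^{\vect{i}_s}$ in the cancellation
rule reads
\[
\sum_{\vect{j}\le\vect{i}_r}(-1)^{|\vect{j}|}\,
c_{(\vect{i}_1,\ldots,\vect{i}_{r-1},\,\vect{j},\,\vect{i}_r-\vect{j},\,
\vect{i}_{r+1},\ldots,\vect{i}_p)}=0,
\]
where zero columns are deleted. These are the multigraded Bayer--Billera
relations of \cite[Corollary~5.12]{HK11}.
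\end{remark}

\section{Bases for the $\vect{k}$-odd and $\vect{k}$-even subalgebras}
\label{S:bases}

Assume from now on that $\KK$ does not have characteristic $2$. Let $\NSyml$ be
the multigraded dual of $\QSyml$, an algebra under convolution. Its ideals
$\Iodd$ and $\Ieven$ are by definition generated by the elements
$\bar\zeta_{\vect{n}}-(\zeta^{-1})_{\vect{n}}$ and
$\bar\zeta_{\vect{n}}-\zeta_{\vect{n}}$, respectively, with
$\vect{n}\le\vect{k}$. The components of $\QSyml$ have finite dimension, so
taking annihilators is an inclusion-reversing bijection between its multigraded
subcoalgebras and the multigraded ideals of $\NSyml$. The largest subcoalgebra
killed by a set of homogeneous functionals therefore corresponds to the ideal
they generate:
\begin{equation}\label{E:perp}
\kodd=(\Iodd)^{\perp},\qquad\keven=(\Ieven)^{\perp}.
\end{equation}

Choose a series $g(z)=1+g_1z+g_2z^2+\cdots$ over $\KK$ with $g_1\ne0$ and
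$g(z)g(-z)=1$. Since $g-1$ has a compositional inverse, there is a unique
functional $\xi$ on $\QSyml$ with $\xi_{\vect{0}}=0$ and $\zeta=g(\xi)$. Put
\[
B_{\vect{I}}=\sum_{\vect{I}=\vect{I}_1\cdots\vect{I}_p}
g_{\ell(\vect{I}_1)}\cdots g_{\ell(\vect{I}_p)}\,
M_{(\Sigma\vect{I}_1,\ldots,\Sigma\vect{I}_p)},
\]
where the sum is over the factorizations of $\vect{I}$ into nonempty blocks. Let
$\Nev$ and $\Nodd$ be the sets of nonzero $\vect{n}\le\vect{k}$ with $|\vect{n}|$
even and odd, respectively.

\begin{theorem}\label{T:bases}
The $B_{\vect{I}}$ form a basis of $\QSyml$, with dual basis $\xi^{\vect{I}}$.
Moreover,
\begin{align*}
\Iodd&=\langle\xi_{\vect{n}}:\vect{n}\in\Nev\rangle, &
\kodd&=\operatorname{span}\{B_{\vect{I}}:\vect{I}\text{ has no column in }\Nev\},\\
\Ieven&=\langle\zeta_{\vect{n}}:\vect{n}\in\Nodd\rangle, &
\keven&=\operatorname{span}\{M_{\vect{I}}:\vect{I}\text{ has no column in }\Nodd\}.
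\end{align*}
\end{theorem}

\begin{proof}
Substituting
$\zeta_{\vect{n}}=\sum_{\vect{I}\vDash\vect{n}}g_{\ell(\vect{I})}\,\xi^{\vect{I}}$
into \eqref{E:identity} gives $f=\sum_{\vect{I}}\xi^{\vect{I}}(f)B_{\vect{I}}$.
So the $B_{\vect{I}}$ with $\vect{I}\vDash\vect{n}$ span $\QSyml_{\vect{n}}$.
Their number is its dimension, and the first assertion follows.

Given a multigraded ideal $\mathcal{J}$ of $\NSyml$, write $\alpha\equiv\beta$ if
$\alpha_{\vect{n}}-\beta_{\vect{n}}\in\mathcal{J}$ for all $\vect{n}\le\vect{k}$.
This relation respects sums and convolution, and hence substitution into $g$ and
into the inverse of $g-1$. Since $\bar\zeta=g(\bar\xi)$ and $\zeta^{-1}=g(-\xi)$,
\[
\bar\zeta\equiv\zeta^{-1}
\iff\bar\xi\equiv-\xi
\iff\xi_{\vect{n}}\in\mathcal{J}\text{ for all }\vect{n}\in\Nev.
\]
This gives the generators of $\Iodd$. Because
$\xi^{\vect{I}}\xi^{\vect{J}}=\xi^{\vect{I}\vect{J}}$, the ideal is spanned by the
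$\xi^{\vect{I}}$ that have a column in $\Nev$. By \eqref{E:perp}, $\kodd$ is
spanned by the remaining $B_{\vect{I}}$.

In the even case, $\bar\zeta_{\vect{n}}-\zeta_{\vect{n}}$ is $-2\zeta_{\vect{n}}$
or $0$ according as $|\vect{n}|$ is odd or even. We conclude in the same way from
the dual bases $\zeta^{\vect{I}}$ and $M_{\vect{I}}$ of \eqref{E:identity}.
\end{proof}

The even half of the theorem is \cite[Theorem~5.23]{HK11}. Two choices of $g$
recover Theorems~5.1 and~5.19 of that paper. There the power sums are defined by
$\Phi_{\vect{n}}=|\vect{n}|\,(\log\zeta)_{\vect{n}}$, and $(P_{\vect{I}})$ is the
basis dual to their products $\Phi^{\vect{I}}$. Further,
$\eta_{\vect{I}}=\sum2^{\ell(\vect{J})}M_{\vect{J}}$, summed over all $\vect{J}$
obtained from $\vect{I}$ by adding up blocks of adjacent columns, and
$(\Upsilon^{\vect{I}})$ is the dual basis. We write $\Upsilon_{\vect{n}}$ for
$\Upsilon^{(\vect{n})}$.

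\begin{corollary}
The $\eta_{\vect{I}}$ with no column in $\Nev$ form a basis of $\kodd$, and the
$\Upsilon_{\vect{n}}$ with $\vect{n}\in\Nev$ generate $\Iodd$. In characteristic
$0$ the same holds for the $P_{\vect{I}}$ and the $\Phi_{\vect{n}}$.
\end{corollary}

\begin{proof}
For $g(z)=(1+z)/(1-z)=1+2z+2z^2+\cdots$ we have $B_{\vect{I}}=\eta_{\vect{I}}$,
and so $\xi_{\vect{n}}=\Upsilon_{\vect{n}}$. For $g(z)=e^z$ we have
$\xi_{\vect{n}}=\Phi_{\vect{n}}/|\vect{n}|$, and so
$B_{\vect{I}}=|\vect{i}_1|\cdots|\vect{i}_p|\,P_{\vect{I}}$ for
$\vect{I}=(\vect{i}_1,\ldots,\vect{i}_p)$.
\end{proof}

\end{document}
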